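\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{setup}[theorem]{Setup}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\modu}{mod}
\newcommand{\uEnd}{\underline{\End}}
\newcommand{\uHom}{\underline{\Hom}}
\newcommand{\umod}{\underline{\modu}\,}
\newcommand{\sExt}{\mathcal{E}xt}
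\newcommand{\Db}{\mathrm{D^b}}
\newcommand{\Dd}{\mathrm{D}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Lc}{\Lambda_{\mathrm{con}}}
\newcommand{\Lt}{\otimes^{\mathbf{L}}}

\begin{document}
\title{\textsc{The Cohomology of Contraction Algebras}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The contraction algebra of a smooth 3-fold flop is a periodic Jacobi algebra which determines the base of the flop. All of this can fail once Gorenstein terminal singularities are allowed, as they must be for minimal models. We show that the cohomology of every such contraction algebra is finitely generated over two Hochschild classes, of degrees two and four. With the exception of truncated polynomial rings, the second class is a non-zero-divisor on the Ext algebra of the simple modules, and the quotient is the Ext algebra of the flopping curves. This gives closed formulae for the Betti numbers of the simple modules, from which the intersection of each curve with the singular locus can be read off. With the same exception, the contraction algebra is a Jacobi algebra precisely when the flop is smooth, and the Donovan--Wemyss conjecture holds assuming smoothness on only one side.
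\end{abstract}
\subjclass[2020]{Primary 16E40; Secondary 14E30, 16E05, 16G50}
\maketitle

\section{Introduction}

Donovan--Wemyss attach to each 3-fold flopping contraction a finite dimensional symmetric algebra, its \emph{contraction algebra} \cite{DW1,DW2}. A basic question is how much of the geometry this algebra remembers. For smooth 3-folds the answer is now known to be essentially everything \cite{JKM}. However, minimal models are usually singular, and Booth has shown that a singular minimal model can share its contraction algebra with a smooth one \cite[\S8.4]{B1}. This suggests that the contraction algebra cannot see the singularities of the 3-fold.

We prove that this impression is due to a single family of algebras, namely $\CC[y]/(y^d)$. Every other contraction algebra detects the singular points on each flopping curve, counted with multiplicity, and it does so through the first few terms of the projective resolutions of its simple modules. We compute all the terms of these resolutions, for any number of curves and any Dynkin type.

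\subsection{Background and Motivation}
Let $f\colon X\to\Spec R$ be a flopping contraction over a complete local isolated cDV singularity, with exceptional curves $C_1,\dots,C_n$ and contraction algebra $\Lc$. The simple $\Lc$-modules $S_1,\dots,S_n$ correspond to the curves.

When $X$ is smooth, three facts govern the theory. First, $\Lc$ is the Jacobi algebra of a quiver with potential \cite{V2}. Second, it is periodic of period dividing four \cite{D,JKM}. Third, its derived category determines $R$ among the bases of smooth flops; this is the Donovan--Wemyss conjecture, whose proof by Jasso--Keller--Muro \cite{JKM} relies on periodicity. The first and third facts underlie the classification of smooth single-curve flops by Brown--Wemyss \cite{BW}.

When $X$ is singular, the tilting theory of $\Lc$ is still completely understood by the work of August \cite{Au1,Au2}, and $R$ can be recovered from a dg enhancement of $\Lc$ \cite{B1} (see also \cite{B2,B3}). Much less is known about the homological algebra of $\Lc$ itself. Wemyss identifies the loss of the potential as the main obstacle to extending the classification \cite[\S1.9]{W2}. This raises two questions: what replaces periodicity, and which features of the singularities of $X$ are visible in $\Lc$?

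\subsection{New Results}
Our first result says that a contraction algebra behaves like a complete intersection of codimension at most two.

\begin{theorem}[Theorem \ref{fg}]\label{introfg}
For any flopping contraction over a complete local isolated cDV singularity, there are classes $\chi\in\HH^2(\Lc)$ and $\zeta\in\HH^4(\Lc)$ such that $\Ext^*_{\Lc}(Y,Z)$ is a finitely generated $\CC[\chi,\zeta]$-module for all $Y,Z\in\modu\Lc$.
\end{theorem}

Thus $\Lc$ satisfies the finite generation condition (Fg) needed for the theory of support varieties \cite{SS,EHSST}. Further, every module has a rational Poincar\'e series, and every module with bounded Betti numbers is periodic (Corollary \ref{modules}).

The class $\zeta$ comes from the equation of $R$, and $\chi$ from the local equations of $X$. Our main result is that setting $\zeta$ to zero recovers the cohomology of the curves. We call $\CC[y]/(y^d)$, for $d\geq 1$, a \emph{truncated polynomial ring}.

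\begin{theorem}[Theorem \ref{main}]\label{intromain}
If $\Lc$ is not a truncated polynomial ring, then $\zeta$ is a central non-zero-divisor in the Ext algebra of the simple $\Lc$-modules, and there is an isomorphism of graded algebras
\[
\Ext^*_{\Lc}\Big(\bigoplus_i S_i,\bigoplus_i S_i\Big)\Big/(\zeta)\;\cong\;\Ext^*_X\Big(\bigoplus_i\cO_{C_i},\bigoplus_i\cO_{C_i}\Big).
\]
\end{theorem}

The dimensions on the right hand side can be computed, and so we obtain $\dim\Ext^m_{\Lc}(S_i,S_j)$ for all $i$, $j$ and $m$ (Corollary \ref{betti}). Let $\ell_i$ be the length of the intersection of $C_i$ with the singular scheme of $X$. Read backwards, the formulae give the following.

\begin{theorem}[Theorem \ref{detect}]\label{introdetect}
Suppose that $\Lc$ is not a truncated polynomial ring.
\begin{enumerate}
\item $\dim\Ext^3_{\Lc}(S_i,S_i)$ equals $1$ if $\ell_i=0$, and equals $2\ell_i$ otherwise.
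\item For $i\neq j$, $\dim\Ext^2_{\Lc}(S_i,S_j)$ equals $0$, $1$ or $2$ according as $C_i$ and $C_j$ are disjoint, meet at a smooth point of $X$, or meet at a singular point of $X$.
\item $X$ is smooth if and only if all $\Lc$-modules have bounded Betti numbers, if and only if $\Lc$ is a Jacobi algebra.
\end{enumerate}
\end{theorem}

By part (3), no potential can present the contraction algebra of a singular flop outside the one exceptional family. Part (3) also removes one of the two smoothness assumptions from the theorem of Jasso--Keller--Muro.

\begin{theorem}[Corollary \ref{onesided}]\label{introDW}
Let $X\to\Spec R$ and $X'\to\Spec R'$ be flopping contractions over complete local isolated cDV singularities, with contraction algebras $\Lc$ and $\Lc'$. Suppose that $X$ is smooth and that $\Lc\not\cong\CC[y]/(y^d)$ for all $d\geq2$. If $\Db(\Lc)\simeq\Db(\Lc')$, then $X'$ is smooth and $R\cong R'$.
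\end{theorem}

These statements are sharp. Theorem \ref{introDW} fails for every $d\geq 2$, and the number of singular points, counted \emph{without} multiplicity, is not determined by $\Lc$ (Example \ref{sharp}). We do not classify singular flops, nor do we settle the question in \cite[\S1.9]{W2} of how much extra data is needed to do so. Our results concern what $\Lc$ sees on its own.

Several ingredients come from earlier work. The class $\zeta$ is extracted from August's computation of $\Lc\Lt_\Lambda\Lc$ \cite[\S4.3]{Au1}. It is closely related to the periodicity in \cite{D,JKM} and to Booth's periodicity element \cite{B1}. Finite generation is proved by the change of rings method of Gulliksen and Eisenbud \cite{G,E}, and deforming a flop together with its tilting bundle is a standard technique (see e.g.\ \cite{KP}). The main new steps are in \S\ref{extsection}. There we use duality on a Calabi--Yau 4-fold containing $X$ to show that the Ext algebra of the curves is generated in degrees at most three, and we determine when $\zeta$ can vanish on a simple module.

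\subsection{Conventions}
We work over $\mathbb{C}$, and modules are right modules. For an algebra $A$, we write $\modu A$ for the finitely generated modules, $\Db(A)$ for their bounded derived category, $\Dd(A)$ for the derived category of all modules, and $A^e=A^{\mathrm{op}}\otimes_\CC A$. If $A$ is finite dimensional and self-injective, $\umod A$ is its stable category and $\Omega$ is the syzygy functor. The \emph{Betti numbers} of $Y\in\modu A$ are the dimensions of the spaces $\Ext^m_A(Y,A/\rad A)$. Jacobi algebras are completed, and $X$ is called smooth if it is regular. Throughout, $Q=\CC[[x,y,z,w]]$.

\section{Preliminaries}

\subsection{General Setting}
\begin{setup}\label{setup}
Let $R=Q/(F)$ be a complete local isolated cDV singularity, and let $f\colon X\to\Spec R$ be a \emph{flopping contraction}. By this we mean a crepant projective birational morphism from a normal scheme which is not an isomorphism.
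\end{setup}

This includes all non-trivial minimal models of $\Spec R$. The following facts are standard; see \cite{R,KM} and \cite[\S2]{W1}.
\begin{enumerate}
\item $X$ is Gorenstein terminal and $\omega_X\cong\cO_X$. It has finitely many singular points, all of which are hypersurface singularities lying on the closed fibre.
\item $f$ is an isomorphism away from the closed point. The reduced closed fibre is a connected union of smooth rational curves $C_1,\dots,C_n$.
\item $H^1(X,\cO_X)=0$, and $H^m(X,-)$ vanishes on coherent sheaves for $m\geq2$. Hence $H^1$ vanishes on all globally generated coherent sheaves.
\end{enumerate}

\begin{theorem}[{\cite[\S3]{V1}; see also \cite[\S2]{W1}}]\label{vdb}
In Setup \ref{setup} there is a basic tilting bundle $\cV=\cO_X\oplus\cV_1\oplus\dots\oplus\cV_n$ on $X$ with the following properties.
\begin{enumerate}
\item $M:=f_*\cV=R\oplus N$ is maximal Cohen--Macaulay, $\Ext^1_R(M,M)=0$, and $\Lambda:=\End_X(\cV)\cong\End_R(M)$.
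\item The equivalence $-\Lt_\Lambda\cV\colon\Db(\Lambda)\to\Db(\coh X)$ sends the simple module $S_i$ corresponding to $\cV_i$ to $\cO_{C_i}(-1)$.
\end{enumerate}
Moreover, taking degrees on the curves gives an isomorphism $\operatorname{Pic}X\cong\mathbb{Z}^n$.
\end{theorem}

The \emph{contraction algebra} is $\Lc=\uEnd_R(M)=\uEnd_R(N)$, the quotient of $\Lambda$ by the maps factoring through free $R$-modules. It is a basic finite dimensional symmetric algebra \cite[7.1]{BIKR}, whose simple modules are $S_1,\dots,S_n$. We write $S=S_1\oplus\dots\oplus S_n$. Twisting by a line bundle of degree one on each curve, Theorem \ref{vdb} gives an isomorphism of graded algebras
\begin{equation}\label{geom}
\Ext^*_\Lambda(S,S)\cong\Ext^*_X\Big(\bigoplus_i\cO_{C_i},\bigoplus_i\cO_{C_i}\Big),
\end{equation}
compatible with the decompositions indexed by pairs $(i,j)$.

\subsection{Hochschild Classes}
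Let $A$ be an algebra and let $p>0$ be even. A class $\theta\in\HH^p(A)$ is a morphism $A\to A[p]$ in $\Dd(A^e)$. Applying $Y\Lt_A-$ gives morphisms $\theta_Y\colon Y\to Y[p]$, natural in $Y\in\Dd(A)$. Thus $\theta$ acts on $\Ext^*_A(Y,Z)$, by composing with either $\theta_Y$ or $\theta_Z$, and $\theta_Y$ is central in $\Ext_A^*(Y,Y)$.

\begin{lemma}\label{periodic}
Let $A$ be finite dimensional and self-injective, and let $Y\in\modu A$. If $\theta\colon\Ext^m_A(Y,A/\rad A)\to\Ext^{m+p}_A(Y,A/\rad A)$ is bijective for all $m\gg0$, then $\Omega^pY\cong Y$ in $\umod A$.
\end{lemma}
\begin{proof}
The cone of $\theta_Y$ has no maps to $(A/\rad A)[m]$ for $m\gg0$, so its minimal projective resolution is bounded. Hence $\theta_Y$ is invertible in the quotient of $\Db(A)$ by the perfect complexes, which is $\umod A$ by \cite{Ri}.
\end{proof}

\subsection{Invariants of Flopping Curves}
Let $p\in C_i$ be a closed point. As $C_i$ is smooth, we can write $\widehat{\cO}_{X,p}=\CC[[u,y_1,y_2,y_3]]/(g)$ with $C_i$ given by $y_1=y_2=y_3=0$. The partial derivatives of $g$ define the singular scheme of $X$, whose intersection with $C_i$ has length
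\[
\ell_p(C_i)=\min_j\ \operatorname{ord}_u\frac{\partial g}{\partial y_j}(u,0,0,0)
\]
at $p$. This is finite, and is zero precisely when $X$ is smooth at $p$. It is the index one case of a local invariant used by Mori \cite[\S2]{M}.

\begin{definition}
Set $\ell_i=\sum_{p\in C_i}\ell_p(C_i)$ and $a_i=\dim\Ext^1_X(\cO_{C_i},\cO_{C_i})$, and write
\[
G_{ij}(t)=\sum_{m\geq0}\dim\Ext^m_X(\cO_{C_i},\cO_{C_j})\,t^m.
\]
\end{definition}

The next result is a computation, which is carried out in the appendix.

\begin{proposition}\label{curves}
In Setup \ref{setup} we have $a_i\geq\ell_i$ and
\[
G_{ii}(t)=\begin{cases}
1+a_it+a_it^2+t^3&\text{if }\ell_i=0,\\[2pt]
1+a_it+(a_i+\ell_i-1)t^2+\dfrac{2\ell_it^3}{1-t}&\text{if }\ell_i>0.
\end{cases}
\]
For $i\neq j$, the curves $C_i$ and $C_j$ meet in at most one point, and
\[
G_{ij}(t)=\begin{cases}
0&\text{if they are disjoint,}\\
t+t^2&\text{if they meet at a smooth point of }X,\\[2pt]
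t+\dfrac{2t^2}{1-t}&\text{if they meet at a singular point of }X.
\end{cases}
\]
\end{proposition}

\begin{example}\label{running}
Suppose that $F=\alpha\delta-\beta\gamma$ with $\alpha,\beta,\gamma,\delta$ in the maximal ideal of $Q$, and let
\[
X=\{\alpha\lambda+\beta\mu=\gamma\lambda+\delta\mu=0\}\subset\PP^1_Q.
\]
This is a flopping contraction whose scheme-theoretic closed fibre is $\PP^1$. Up to duality, $N$ is the cokernel of the matrix with entries $\alpha,\beta,\gamma,\delta$. It is reflexive of rank one and its trace ideal is generated by these entries, so $\Lc=Q/(\alpha,\beta,\gamma,\delta)$. The singular scheme meets $\PP^1$ in the locus where $\lambda\,d\alpha+\mu\,d\beta$ and $\lambda\,d\gamma+\mu\,d\delta$ are linearly dependent, the differentials being taken at the origin. Here are four instances, with $d\geq2$.
\[
\begin{array}{c|c|c|c|c}
&(\alpha,\beta,\gamma,\delta)&\Lc&\ell_1&\text{singular points}\\ \hline
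\text{(i)}&(z,\,x,\,x+y^d,\,w)&\CC[y]/(y^d)&0&0\\
\text{(ii)}&(z,\,x,\,x^2+y^d,\,w)&\CC[y]/(y^d)&1&1\\
\text{(iii)}&(z,\,xy,\,x^2+y^2,\,w)&\CC[x,y]/(xy,x^2+y^2)&2&2\\
\text{(iv)}&(z,\,w,\,x^2+y^2+w^2,\,z+xy)&\CC[x,y]/(xy,x^2+y^2)&2&1
\end{array}
\]
The dependency loci are empty, $\mu=0$, $\lambda\mu=0$ and $\mu^2=0$ respectively. The Jacobian criterion shows that each $R$ is isolated. The first three are of type $cA$, and setting $y=0$ in the fourth gives a $D_4$ singularity. Case (i) is Reid's pagoda, and the comparison of (i) with (ii) is the phenomenon observed in \cite[\S8.4]{B1}.
\end{example}

\section{Cohomology Operators for Contraction Algebras}\label{operators}

In this section we construct $\chi$ and $\zeta$, and prove the following.

\begin{theorem}\label{fg}
In Setup \ref{setup}, there are classes $\chi\in\HH^2(\Lc)$ and $\zeta\in\HH^4(\Lc)$ such that $\Ext^*_{\Lc}(Y,Z)$ is finitely generated over the polynomial ring $\CC[\chi,\zeta]$ for all $Y,Z\in\modu\Lc$. The same is true of $\HH^*(\Lc)$.
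\end{theorem}

The strategy is to find surjections $\Gamma\to\Lambda\to\Lc$, where $\Gamma$ comes from a regular 4-fold, such that each surjection contributes one operator.

\subsection{A Calabi--Yau 4-fold}
\begin{proposition}\label{fourfold}
There is a regular 4-dimensional scheme $\cX$, projective over $Q[[s]]$, on which $s$ is a non-zero-divisor with zero scheme $X$. It satisfies $\omega_\cX\cong\cO_\cX$.
\end{proposition}
\begin{proof}
Embed $X$ in a projective space $\PP$ over $Q$. As $X$ has hypersurface singularities, this is a regular embedding; let $\cN$ be its normal bundle. At each singular point $p$, with maximal ideal $\fm_p\subset\cO_{\PP,p}$, choose a regular sequence $g_1,\dots,g_c$ defining $X$ such that $g_1\in\fm_p^2$ and $g_2,\dots,g_c$ are linearly independent in $\fm_p/\fm_p^2$. Sending a section $\nu$ to the values $\nu(g_1)(p)$ defines an exact sequence
\[
0\to\cN'\to\cN\to\bigoplus_{p\in\operatorname{Sing}X}\CC_p\to0 .
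\]

Let $\cG\subseteq\cN$ be the subsheaf generated by the images of $\partial_x,\partial_y,\partial_z,\partial_w$ and of the linear vector fields on the projective space. A derivation takes $\fm_p^2$ into $\fm_p$, so $\cG\subseteq\cN'$. These vector fields span the tangent space of $\PP$ at every closed point, so $\cG=\cN$ at every smooth closed point of $X$. The support of $\cN/\cG$ is therefore proper over $\Spec R$ with finite closed fibre, hence finite over $\Spec R$, hence affine. Since $\cG$ is globally generated we have $H^1(X,\cG)=0$, and it follows that
\[
H^1(X,\cN')=0=H^1(X,\cN).
\]

By the first vanishing, there is $\nu\in H^0(X,\cN)$ with $\nu(g_1)(p)\neq0$ at every singular point. It defines a flat deformation of $X\subset\PP$ over $\CC[s]/(s^2)$. Embedded deformations of $X$ extend locally to the next order, by lifting the regular sequence, and the local extensions form a torsor under $\cN$ (cf.\ \cite[\S6, \S9]{H}). By the second vanishing, our deformation extends to all orders. Grothendieck's existence theorem \cite[\S5.1]{EGA}, applied to the $s$-adically complete ring $Q[[s]]$, gives a closed subscheme $\cX$ of the projective space over $Q[[s]]$ inducing these deformations.

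Every closed point of $\cX$ lies on $X$, so $\cX$ is flat over $\CC[[s]]$ by the local flatness criterion. It is regular at the smooth closed points of $X$. At a singular point $p$ it is defined by $c$ equations whose linear parts are $g_j+\nu(g_j)(p)\,s$. The first is a non-zero multiple of $s$, so they are linearly independent, and $\cX$ is regular at $p$ too.

Finally, $\omega_\cX|_X\cong\omega_X\cong\cO_X$ by adjunction. As $H^1(X,\cO_X)=0$, multiplication by $s$ is surjective on the finitely generated $Q[[s]]$-module $H^1(\cX,\omega_\cX)$, which therefore vanishes. So a trivialisation of $\omega_\cX|_X$ lifts to a section of $\omega_\cX$, and this section vanishes at no closed point.
\end{proof}

\begin{proposition}\label{gamma}
There is an algebra $\Gamma$ with a central non-zero-divisor $s$ such that $\Gamma/(s)\cong\Lambda$, and such that composition gives perfect pairings of finite dimensional spaces
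\begin{equation}\label{serre}
\Ext^{4-m}_\Gamma(S_j,S_i)\times\Ext^m_\Gamma(S_i,S_j)\to\Ext^4_\Gamma(S_i,S_i)\cong\CC
\end{equation}
for all $1\leq i,j\leq n$ and all $m$. In particular, $\Ext^m_\Gamma(S,S)=0$ for $m>4$.
\end{proposition}
\begin{proof}
Since $\Ext^2_X(\cV,\cV)=0$, the bundle $\cV$ extends to every infinitesimal neighbourhood of $X$ in $\cX$, and so to a vector bundle $\cW$ on $\cX$ by the existence theorem. Put $\Gamma=\End_\cX(\cW)$. Taking cohomology of
\[
0\to\cW^\vee\otimes\cW\xrightarrow{\,s\,}\cW^\vee\otimes\cW\to\cV^\vee\otimes\cV\to0
\]
and using Nakayama's lemma gives $\Ext^m_\cX(\cW,\cW)=0$ for $m>0$. The same sequence then shows that $s$ is a non-zero-divisor in $\Gamma$ and that $\Gamma/(s)\cong\Lambda$.

As $\cW$ is compact and has no higher self-extensions, the functor $-\Lt_\Gamma\cW\colon\Dd(\Gamma)\to\Dd(\operatorname{Qcoh}\cX)$ is fully faithful. Further $\Lambda\Lt_\Gamma\cW\cong\cV$, so this functor takes $S_i$ to $S_i\Lt_\Lambda\cV\cong\cO_{C_i}(-1)$, viewed on $\cX$. For coherent sheaves $\mathcal{E},\mathcal{F}$ supported on the closed fibre of the regular scheme $\cX$, Grothendieck duality and local duality over $Q[[s]]$ give a natural isomorphism
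\[
\Hom_\CC(\Ext^m_\cX(\mathcal{E},\mathcal{F}),\CC)\cong\Ext^{4-m}_\cX(\mathcal{F},\mathcal{E}\otimes\omega_\cX).
\]
Since $\omega_\cX$ is trivial, this gives \eqref{serre}.
\end{proof}

As $s$ is a central non-zero-divisor, $\Lambda\Lt_\Gamma\Lambda$ has cohomology only in degrees $0$ and $-1$, where it is the bimodule $\Lambda$. Truncation gives a triangle
\[
\Lambda[1]\to\Lambda\Lt_\Gamma\Lambda\to\Lambda\xrightarrow{\chi'}\Lambda[2]
\]
in $\Dd(\Lambda^e)$, which defines $\chi'\in\HH^2(\Lambda)$. For $\Lambda$-modules $Y$ and $Z$, apply $Y\Lt_\Lambda-$ and then $\Hom_{\Dd(\Lambda)}(-,Z[m])$. By the adjunction between extension and restriction of scalars, the result is a long exact sequence
\begin{equation}\label{leschi}
\cdots\to\Ext^{m-2}_\Lambda(Y,Z)\xrightarrow{\chi'}\Ext^m_\Lambda(Y,Z)\to\Ext^m_\Gamma(Y,Z)\to\Ext^{m-1}_\Lambda(Y,Z)\to\cdots
\end{equation}
in which the middle map is restriction of scalars.

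\subsection{The Operator of Degree Four}
The one-sided version of the next lemma is in \cite[\S4.3 and Appendix A]{Au1}. We also need the bimodule structure.

\begin{lemma}\label{tor}
$\Tor^\Lambda_m(\Lc,\Lc)$ is isomorphic to $\Lc$ as a bimodule for $m=0,3$, and is zero otherwise.
\end{lemma}
\begin{proof}
Write $N=\operatorname{coker}\varphi$, where $(\varphi,\psi)$ is a matrix factorisation of $F$ of size $k$ \cite{E}. There is an exact sequence
\begin{equation}\label{mf}
0\to N\to R^k\xrightarrow{\varphi}R^k\to N\to0
\end{equation}
whose first map is induced by $\psi$. Since $\Ext^1_R(M,N)=0$, applying $\Hom_R(M,-)$ gives a projective resolution
\[
0\to\Hom_R(M,N)\to\Hom_R(M,R^k)\to\Hom_R(M,R^k)\to\Hom_R(M,N)
\]
of the right $\Lambda$-module $\uHom_R(M,N)=\Lc$. The functor $-\otimes_\Lambda\Lc$ kills the two middle terms and takes the outer ones to $\Lc$. This proves the statement for right modules.

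An endomorphism $b$ of $N$ lifts to matrices $b_0,b_1$ over $Q$ with $b_0\varphi=\varphi b_1$. Multiplying on both sides by $\psi$ and cancelling $F$ gives $\psi b_0=b_1\psi$. Thus $(b,b_1,b_0,b)$ is an endomorphism of \eqref{mf}. It induces a chain map on the resolution which lifts left multiplication by $b$ on $\Lc$, and which is given by $b\circ-$ on both outer terms. So $b$ acts on $\Tor_0$ and on $\Tor_3$ by left multiplication.
\end{proof}

By Lemma \ref{tor}, there is a triangle
\begin{equation}\label{zetatri}
\Lc[3]\to\Lc\Lt_\Lambda\Lc\to\Lc\xrightarrow{\zeta}\Lc[4]
\end{equation}
in $\Dd(\Lc^e)$, which defines $\zeta\in\HH^4(\Lc)$. As before, for $Y,Z\in\modu\Lc$ we obtain a long exact sequence
\begin{equation}\label{leszeta}
\cdots\to\Ext^{m-4}_{\Lc}(Y,Z)\xrightarrow{\zeta}\Ext^m_{\Lc}(Y,Z)\xrightarrow{\rho}\Ext^m_\Lambda(Y,Z)\to\Ext^{m-3}_{\Lc}(Y,Z)\to\cdots
\end{equation}
where $\rho$ is restriction of scalars. In particular, $\rho$ respects Yoneda products and is bijective for $m\leq2$.

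\subsection{The Operator of Degree Two}
\begin{lemma}\label{descend}
There is a class $\chi\in\HH^2(\Lc)$ such that $\rho(\chi_Y)=\chi'_Y$ for all $Y\in\modu\Lc$.
\end{lemma}
\begin{proof}
Let $\pi\colon\Lambda\to\Lc$ be the quotient map. Derived extension of scalars along $\Lambda^e\to\Lc^e$ takes $\Lambda$ to $\Lc\Lt_\Lambda\Lc$. So \eqref{zetatri} gives an exact sequence
\[
\HH^2(\Lc)\xrightarrow{-\circ\pi}\Hom_{\Dd(\Lambda^e)}(\Lambda,\Lc[2])\to\Hom_{\Dd(\Lc^e)}(\Lc[3],\Lc[2])=0.
\]
Choose $\chi$ with $\chi\circ\pi=\pi[2]\circ\chi'$ in $\Dd(\Lambda^e)$.

For $B\in\Dd(\Lc^e)$ there is a map $Y\Lt_\Lambda B\to Y\Lt_{\Lc}B$, natural in $B$. For $B=\Lc$ call it $\varepsilon$; it is a left inverse of $Y\otimes\pi\colon Y\to Y\Lt_\Lambda\Lc$. Naturality gives $\chi_Y\circ\varepsilon=\varepsilon[2]\circ(Y\otimes\chi)$, and so in $\Dd(\Lambda)$ we have
\[
\chi_Y=\varepsilon[2]\circ(Y\otimes\chi)\circ(Y\otimes\pi)=\varepsilon[2]\circ(Y\otimes\pi)[2]\circ\chi'_Y=\chi'_Y.\qedhere
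\]
\end{proof}

From now on we write $\chi$ for both classes, so that $\rho$ is $\CC[\chi]$-linear.

\subsection{Proof of Theorem \ref{fg}}\label{prooffg}
Let $Y,Z\in\modu\Lc$. By Proposition \ref{gamma} and induction on length, $\Ext^*_\Gamma(Y,Z)$ is finite dimensional. By \eqref{leschi}, so is the cokernel of $\chi$ on $\Ext^*_\Lambda(Y,Z)$. The graded Nakayama lemma then shows that
\begin{equation}\label{fglambda}
\Ext^*_\Lambda(Y,Z)\text{ is a finitely generated }\CC[\chi]\text{-module.}
\end{equation}
By \eqref{leszeta} and Lemma \ref{descend}, the cokernel of $\zeta$ on $\Ext^*_{\Lc}(Y,Z)$ is a $\CC[\chi]$-submodule of this, and so is finitely generated. A second application of the graded Nakayama lemma proves the first statement.

For the second, the bimodule $\Lc$ has a finite filtration with factors of the form $\Hom_\CC(S_i,S_j)$, and $\HH^*(\Lc,\Hom_\CC(S_i,S_j))\cong\Ext^*_{\Lc}(S_i,S_j)$. The claim follows from the associated long exact sequences, since $\CC[\chi,\zeta]$ is noetherian.\qed

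\begin{corollary}\label{modules}
In Setup \ref{setup}, let $Y,Z\in\modu\Lc$.
\begin{enumerate}
\item $(1-t^2)(1-t^4)\sum_m\dim\Ext^m_{\Lc}(Y,Z)\,t^m$ is a polynomial. In particular, the Betti numbers of $Y$ grow at most linearly.
\item If $Y$ has bounded Betti numbers, then $\Omega^4Y\cong Y$ in $\umod\Lc$.
\item If $\Ext^m_{\Lc}(Y,Y)=0$ for all $m\gg0$, then $Y$ is projective.
\end{enumerate}
\end{corollary}
\begin{proof}
Part (1) is the Hilbert--Serre theorem. For the rest, put $W=\Ext^*_{\Lc}(Y,S)$. In (2), $W$ has Krull dimension at most one. So each of its finitely many associated primes, other than $(\chi,\zeta)$, is either $(\chi)$ or of the form $(\zeta-c\chi^2)$. For general $c\in\CC$, the class $\zeta-c\chi^2$ therefore acts on $W$ with finite dimensional kernel and cokernel, and Lemma \ref{periodic} applies. In (3), $\chi_Y$ and $\zeta_Y$ are nilpotent, so $W$ is finite dimensional. Thus $Y$ has finite projective dimension over a self-injective algebra, and so is projective.
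\end{proof}

\section{The Ext Algebra of the Simple Modules}\label{extsection}

We now show that, for simple modules, \eqref{leszeta} almost always breaks into short exact sequences.

\begin{theorem}\label{main}
In Setup \ref{setup}, suppose that $\Lc$ is not a truncated polynomial ring. Then $\zeta$ is a central non-zero-divisor in $\Ext^*_{\Lc}(S,S)$, and there is an isomorphism of graded algebras
\[
\Ext^*_{\Lc}(S,S)/(\zeta)\cong\Ext^*_X\Big(\bigoplus_i\cO_{C_i},\bigoplus_i\cO_{C_i}\Big),
\]
compatible with the decompositions indexed by pairs $(i,j)$.
\end{theorem}

\subsection{Generation in Low Degrees}
\begin{proposition}\label{generation}
In Setup \ref{setup}, the algebra $\Ext^*_\Lambda(S,S)$ is generated in degrees at most three.
\end{proposition}
\begin{proof}
By \eqref{serre}, $\Ext^m_\Gamma(S_i,S_j)=0$ if $m\geq5$, or if $m=4$ and $i\neq j$. In these cases \eqref{leschi} gives
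\begin{equation}\label{chisurj}
\Ext^m_\Lambda(S_i,S_j)=\chi\cdot\Ext^{m-2}_\Lambda(S_i,S_j).
\end{equation}
As $\chi$ acts through the degree two element $\chi_S$, it remains to show that each $\Ext^4_\Lambda(S_i,S_i)$ is spanned by products of elements of lower degree.

Fix $i$ and write $E^m=\Ext^m_\Lambda(S_i,S_i)$, $\widetilde{E}^m=\Ext^m_\Gamma(S_i,S_i)$, $a=a_i$ and $\ell=\ell_i$. If $\ell=0$ then $E^4=0$ by \eqref{geom} and Proposition \ref{curves}. So suppose that $\ell>0$, in which case
\[
\dim E^1=a,\qquad\dim E^2=a+\ell-1,\qquad\dim E^m=2\ell\quad(m\geq3).
\]
Since $E^5\neq0$, \eqref{chisurj} shows that $\chi_{S_i}\neq0$. Hence the last map in the exact sequence
\[
0\to E^1\to\widetilde{E}^1\to E^0\xrightarrow{\chi}E^2
\]
is injective, and $E^1\to\widetilde{E}^1$ is bijective. By \eqref{serre}, $\dim\widetilde{E}^3=a$.

Next consider the exact sequence
\[
E^3\to\widetilde{E}^3\to E^2\xrightarrow{\chi}E^4\to\widetilde{E}^4\cong\CC.
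\]
Here $\chi$ has rank at least $2\ell-1$, so its kernel has dimension at most
\[
(a+\ell-1)-(2\ell-1)=a-\ell<a.
\]
Thus $\widetilde{E}^3\to E^2$ is not injective, and some $\beta\in E^3$ has non-zero image in $\widetilde{E}^3$. Since \eqref{serre} is perfect and $E^1\to\widetilde{E}^1$ is surjective, there is $\alpha\in E^1$ such that $\alpha\beta$ has non-zero image in $\widetilde{E}^4$. Exactness at $E^4$ now gives $E^4=\chi E^2+\CC\alpha\beta$.
\end{proof}

\subsection{Truncated Polynomial Rings}
\begin{lemma}\label{periodtwo}
If $\Omega^2S_i\cong S_i$ in $\umod\Lc$ for some $i$, then $\Lc$ is a truncated polynomial ring.
\end{lemma}
\begin{proof}
Let $P_i$ be the projective cover of $S_i$ over $\Lc$. We claim that $\rad P_i$ is a quotient of $P_i$. This is clear if $S_i$ is projective. Otherwise, take a projective cover $P\to\rad P_i$ with kernel $K$. Minimal syzygies over a self-injective algebra have no non-zero projective summands, so the assumption gives $K\cong S_i$. Also $K$ contains the socle of $P$, since otherwise a non-zero injective summand of $P$ would embed in $\rad P_i$. So $P$ has socle $S_i$, and $P\cong P_i$ because $\Lc$ is symmetric. This proves the claim.

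It follows that $\Ext^1_{\Lc}(S_i,S_j)=0$ for $j\neq i$, and that $\dim\Ext^1_{\Lc}(S_i,S_i)\leq1$. As $\rho$ is bijective in degree one, \eqref{geom} and Proposition \ref{curves} show that $C_i$ meets no other curve. The closed fibre is connected, so $n=1$. Thus $\Lc$ is local and its quiver has at most one loop.
\end{proof}

\begin{proposition}\label{nonzero}
If $\zeta_{S_i}=0$ for some $i$, then $\Lc$ is a truncated polynomial ring.
\end{proposition}
\begin{proof}
The assumption means that $\zeta$ acts as zero on $W=\Ext^*_{\Lc}(S_i,S)$. By \eqref{leszeta}, $\rho$ embeds $W$ as a $\CC[\chi]$-submodule of $\Ext^*_\Lambda(S_i,S)$. By \eqref{fglambda}, $W$ is a finitely generated graded $\CC[\chi]$-module, and so $\chi$ acts bijectively on it in all large degrees. Lemma \ref{periodic} gives $\Omega^2S_i\cong S_i$, and Lemma \ref{periodtwo} completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
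Consider the algebra homomorphism $\rho\colon\Ext^*_{\Lc}(S,S)\to\Ext^*_\Lambda(S,S)$. It is bijective in degrees at most two. By \eqref{leszeta}, its cokernel in degree three is the kernel of
\[
\zeta\colon\Hom_{\Lc}(S,S)\to\Ext^4_{\Lc}(S,S).
\]
This map takes the identity of $S_i$ to $\zeta_{S_i}\in\Ext^4_{\Lc}(S_i,S_i)$, so it is injective by Proposition \ref{nonzero}. Hence $\rho$ is surjective in degrees at most three, and therefore in all degrees by Proposition \ref{generation}. All the connecting maps in \eqref{leszeta} then vanish, so $\zeta$ acts injectively and its image is the kernel of $\rho$. The result follows from \eqref{geom}.\qed

\medskip

Taking dimensions gives every term in the minimal projective resolution of every simple module.

\begin{corollary}\label{betti}
If $\Lc$ is not a truncated polynomial ring then, with $G_{ij}$ as in Proposition \ref{curves},
\[
\sum_{m\geq0}\dim\Ext^m_{\Lc}(S_i,S_j)\,t^m=\frac{G_{ij}(t)}{1-t^4}.
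\]
\end{corollary}

\begin{example}
In cases (iii) and (iv) of Example \ref{running} we have $a_1=\ell_1=2$. The formula gives
\[
\frac{1}{1-t^4}\Big(1+2t+3t^2+\frac{4t^3}{1-t}\Big)=\frac{1}{(1-t)^2},
\]
as it must for a complete intersection of two quadrics in two variables. In case (ii) all Betti numbers of $S_1$ equal one, whereas the formula would make them unbounded. So the exception in Theorem \ref{main} is necessary.
\end{example}

\section{Detecting the Singularities}\label{singsection}

This final section translates Corollary \ref{betti} back into geometry.

\begin{theorem}\label{detect}
In Setup \ref{setup}, suppose that $\Lc$ is not a truncated polynomial ring.
\begin{enumerate}
\item $\dim\Ext^3_{\Lc}(S_i,S_i)$ equals $1$ if $\ell_i=0$, and equals $2\ell_i$ otherwise.
\item For $i\neq j$, $\dim\Ext^2_{\Lc}(S_i,S_j)$ equals $0$, $1$ or $2$ according as $C_i$ and $C_j$ are disjoint, meet at a smooth point of $X$, or meet at a singular point of $X$.
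\item $X$ is smooth along $C_i$ if and only if $S_i$ has bounded Betti numbers, if and only if $\Omega^4S_i\cong S_i$.
\item The following are equivalent:
\begin{enumerate}
\item $X$ is smooth;
\item every $Y\in\modu\Lc$ has bounded Betti numbers;
\item $\Lc$ is the Jacobi algebra of a quiver with potential.
\end{enumerate}
\item If $X$ is singular, then $\chi$ and $\zeta$ are algebraically independent. Thus $\HH^*(\Lc)$ is finite over a polynomial subring in two variables.
\end{enumerate}
\end{theorem}
\begin{proof}
Parts (1) and (2) are read off from Corollary \ref{betti} and Proposition \ref{curves}.

(3) If $\ell_i=0$, then each $G_{ij}$ is a polynomial, so the Betti numbers of $S_i$ are bounded. If $\ell_i>0$, then $G_{ii}(t)/(1-t^4)$ has a double pole at $t=1$, so they are unbounded. The second equivalence is Corollary \ref{modules}(2).

(4) All modules have bounded Betti numbers if and only if the simple ones do, and every singular point lies on some $C_i$. So (a) and (b) are equivalent by (3). That (a) implies (c) is a known consequence of \cite{V2}; see \cite[\S1.5]{W2}. Now assume (c). As $\Lc$ is self-injective, \cite[3.7]{HI} shows that the complex
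\[
P_i\to P''\to P'\to P_i\to S_i\to0
\]
defined by the potential is exact. Here $P'$ and $P''$ are projective, and the components of the first map are the multiplications by all the arrows on one side of the vertex $i$. The kernel of this map is the socle of $P_i$, which is $S_i$. So $\Omega^4S_i\cong S_i$ in $\umod\Lc$ for all $i$, and (b) holds.

(5) By the proof of (3), the finitely generated $\CC[\chi,\zeta]$-module $\Ext^*_{\Lc}(S,S)$ has Krull dimension two, and so it is faithful. The action factors through $\HH^*(\Lc)$, which is finite over $\CC[\chi,\zeta]$ by Theorem \ref{fg}.
\end{proof}

We will use the Donovan--Wemyss conjecture in the following form.

\begin{theorem}[\cite{JKM}]\label{jkm}
Let $X\to\Spec R$ and $X'\to\Spec R'$ be as in Setup \ref{setup}, with both $X$ and $X'$ smooth. Then their contraction algebras are derived equivalent if and only if $R\cong R'$.
\end{theorem}

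\begin{corollary}\label{onesided}
Let $X\to\Spec R$ and $X'\to\Spec R'$ be as in Setup \ref{setup}, with contraction algebras $\Lc$ and $\Lc'$. Suppose that $X$ is smooth and that $\Lc\not\cong\CC[y]/(y^d)$ for all $d\geq2$.
\begin{enumerate}
\item If $\umod\Lc\simeq\umod\Lc'$ as $\CC$-linear triangulated categories, then $X'$ is smooth.
\item If $\Db(\Lc)\simeq\Db(\Lc')$ as $\CC$-linear triangulated categories, then $X'$ is smooth and $R\cong R'$.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) If $\Lc\cong\CC$, then both stable categories are zero and $\Lc'$ is semisimple. Since $\rho$ is bijective in degree one, $a_i=0$ for every curve in $X'$. So every $\ell_i$ is zero by Proposition \ref{curves}, and $X'$ is smooth.

Otherwise $\Lc$ is not a truncated polynomial ring. By Lemma \ref{periodtwo}, some object of $\umod\Lc$ is not isomorphic to its second syzygy. The same then holds for $\Lc'$, so $\Lc'$ is not a truncated polynomial ring either. Condition (b) of Theorem \ref{detect}(4) says that $\dim\uHom(\Omega^mY,Z)$ is bounded in $m\geq0$ for each pair of objects $Y,Z$. This passes from $\Lc$ to $\Lc'$, and so $X'$ is smooth.

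(2) A derived equivalence of self-injective algebras induces an equivalence of their stable categories \cite{Ri}. So $X'$ is smooth by (1), and Theorem \ref{jkm} applies.
\end{proof}

\begin{example}\label{sharp}
Return to Example \ref{running}. In cases (i) and (ii) the contraction algebras agree, while $X$ is smooth in (i) and singular in (ii). The bases are of types $cA_1$ and $cA_2$ respectively, so they are not isomorphic. Thus both conclusions of Corollary \ref{onesided}(2) fail for every $d\geq2$.

In cases (iii) and (iv) the contraction algebras again agree, and they are not truncated polynomial rings. The value $\ell_1=2$ is the same in both, as Theorem \ref{detect} requires, but there are two singular points in (iii) and only one in (iv). So the contraction algebra can only count singular points with multiplicity.
\end{example}

\begin{remark}
By \cite[\S7]{Au1}, the basic algebras derived equivalent to the contraction algebra of a minimal model are the contraction algebras of all the minimal models of $\Spec R$. They occupy the chambers of a hyperplane arrangement, and the walls of a chamber correspond to the curves of that model. Theorem \ref{detect} applies in every chamber. So, outside the exceptional family, this picture also records how the curves of each minimal model meet its singular locus.
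\end{remark}

\appendix
\section{Extensions Between Flopping Curves}

Here we prove Proposition \ref{curves}. We use the 4-fold $\cX$ of Proposition \ref{fourfold}, whose construction does not depend on it.

Let $T$ be a regular local ring, let $I=(y_1,y_2,y_3)$ be generated by a regular sequence, and let $s=\sum g_jy_j$ be non-zero. Tate \cite[Theorem 4]{T} resolves $T/I$ over $T/(s)$ by adjoining to the Koszul complex on the $y_j$ a divided power variable of degree two, which kills the cycle with coefficients $g_j$. Hence, for any $T/(s)$-module $W$, the groups $\Ext^*_{T/(s)}(T/I,W)$ are the cohomology of
\begin{equation}\label{tate}
W\otimes\textstyle\bigwedge(\theta_1,\theta_2,\theta_3)[\xi]\quad\text{with differential}\quad\sum_jy_j\theta_j+\xi\sum_jg_j\,\partial/\partial\theta_j,
\end{equation}
up to signs, where $\deg\theta_j=1$ and $\deg\xi=2$. The restriction map to $\Ext^*_T(T/I,W)$ is induced by setting $\xi=0$.

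\begin{lemma}\label{sheafext}
Let $C=C_i$ and $\ell=\ell_i$, and write $\mathcal{E}^m=\sExt^m_X(\cO_C,\cO_C)$. Then $\mathcal{E}^0=\cO_C$, and:
\begin{enumerate}
\item $\mathcal{E}^1$ is a vector bundle on $C$ of rank two and degree $\ell-2$;
\item $\mathcal{E}^2$ has torsion subsheaf of length $\ell$, with quotient $\cO_C(\ell-2)$;
\item $\mathcal{E}^m$ has length $2\ell$ for all $m\geq3$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\cN_C$ be the normal bundle of $C$ in $\cX$. It has rank three, and it has degree $-2$ because $\omega_\cX$ is trivial. Since $s$ vanishes on $C$, it defines a map $ds\colon\cN_C\to\cO_C$. At a point $p\in C$, take $T=\widehat{\cO}_{\cX,p}$ and let $I$ be the ideal of $C$. Then $ds$ has components $g_j|_C=(\partial s/\partial y_j)|_C$, so its cokernel has length $\ell_p=\ell_p(C)$ at $p$. Therefore $\cK=\ker(ds)$ is a subbundle of rank two and degree $\ell-2$.

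Write $T/I=\CC[[u]]$. After changing the generators of $I$ by an element of $\mathrm{GL}_3(T)$, we may assume that $(g_1,g_2,g_3)\equiv(u^{\ell_p},0,0)$ modulo $I$. For $W=T/I$, the differential in \eqref{tate} is then $u^{\ell_p}\xi\,\partial/\partial\theta_1$, and the cohomology is
\[
\textstyle\bigwedge(\theta_2,\theta_3)\otimes\CC[[u]][\xi]/(u^{\ell_p}\xi).
\]
The part not involving $\xi$ maps isomorphically onto the completed stalk of $\bigwedge^*\cK\subseteq\bigwedge^*\cN_C=\sExt^*_\cX(\cO_C,\cO_C)$. The multiples of $\xi$ form the kernel of this restriction map. They have length $\ell_p$ in degree two and $2\ell_p$ in each higher degree. Thus $\mathcal{E}^1\cong\cK$, the quotient of $\mathcal{E}^2$ by its torsion is $\bigwedge^2\cK\cong\cO_C(\ell-2)$, and summing over $p$ gives the stated lengths.
\end{proof}

\begin{proof}[Proof of Proposition \ref{curves}]
Use the notation of Lemma \ref{sheafext}. As $C$ is a curve, the local-to-global spectral sequence degenerates, and
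\[
e_m:=\dim\Ext^m_X(\cO_C,\cO_C)=h^0(\mathcal{E}^m)+h^1(\mathcal{E}^{m-1}).
\]
So $e_0=1$ and $a_i=h^0(\mathcal{E}^1)$. Riemann--Roch gives $h^1(\mathcal{E}^1)=a_i-\ell$, whence $a_i\geq\ell$. Further,
\[
e_2=a_i+h^0(\cO_C(\ell-2)),\qquad e_3=2\ell+h^1(\cO_C(\ell-2)),\qquad e_m=2\ell\quad(m\geq4).
\]
This is the stated formula for $G_{ii}$.

Now let $i\neq j$. If the curves are disjoint there is nothing to prove. Otherwise, consider the exact sequence
\[
0\to\cO_{C_i\cup C_j}\to\cO_{C_i}\oplus\cO_{C_j}\to\cO_{C_i\cap C_j}\to0.
\]
The first term is a quotient of $\cO_X$, so it has no $H^1$. Hence $C_i\cap C_j$ has length one. That is, the curves meet in a single point $p$, with distinct tangent directions. Choose coordinates $T=\widehat{\cO}_{\cX,p}=\CC[[u,y_1,y_2,y_3]]$ in which $C_i$ is the $u$-axis and $C_j$ is the $y_1$-axis. As $s$ vanishes on both, it lies in $(uy_1,y_2,y_3)$. We may therefore write $s=\sum g_ky_k$ with $g_1\in(u)$. Note that $X$ is singular at $p$ if and only if $g_2(p)=g_3(p)=0$.

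The sheaves $\sExt^m_X(\cO_{C_i},\cO_{C_j})$ are supported at $p$, so $\Ext^*_X(\cO_{C_i},\cO_{C_j})$ is the cohomology of \eqref{tate} with $W=\CC[[y_1]]$. On $W$ the elements $y_2$, $y_3$ and $g_1$ act as zero, while $y_1$ is injective with cokernel $\CC$. So the complex is quasi-isomorphic to
\[
\theta_1\cdot\textstyle\bigwedge(\theta_2,\theta_3)[\xi]\quad\text{with differential}\quad\xi\big(g_2(p)\,\partial/\partial\theta_2+g_3(p)\,\partial/\partial\theta_3\big).
\]
If $X$ is singular at $p$, the differential is zero and
\[
G_{ij}(t)=\frac{t(1+t)^2}{1-t^2}=t+\frac{2t^2}{1-t}.
\]
If $X$ is smooth at $p$, a linear change of $\theta_2,\theta_3$ makes the differential $\xi\,\partial/\partial\theta_2$. The cohomology then has basis $\theta_1,\theta_1\theta_3$, and $G_{ij}(t)=t+t^2$.
\end{proof}

\begin{thebibliography}{EHSST}

\bibitem[Au1]{Au1} J.~August, \emph{The tilting theory of contraction algebras}, Adv. Math. \textbf{374} (2020), 107372.

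\bibitem[Au2]{Au2} J.~August, \emph{On the finiteness of the derived equivalence classes of some stable endomorphism rings}, Math. Z. \textbf{296} (2020), 1157--1183.

\bibitem[B1]{B1} M.~Booth, \emph{Singularity categories via the derived quotient}, Adv. Math. \textbf{381} (2021), 107631; arXiv:2003.05439.

\bibitem[B2]{B2} M.~Booth, \emph{The derived contraction algebra}, arXiv:1911.09626.

\bibitem[B3]{B3} M.~Booth, \emph{On the classification of threefold flops}, arXiv:2610.24864.

\bibitem[BW]{BW} G.~Brown and M.~Wemyss, \emph{The classification of smooth 3-fold flops}, arXiv:2610.31073.

\bibitem[BIKR]{BIKR} I.~Burban, O.~Iyama, B.~Keller and I.~Reiten, \emph{Cluster tilting for one-dimensional hypersurface singularities}, Adv. Math. \textbf{217} (2008), 2443--2484.

\bibitem[DW1]{DW1} W.~Donovan and M.~Wemyss, \emph{Noncommutative deformations and flops}, Duke Math. J. \textbf{165} (2016), 1397--1474.

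\bibitem[DW2]{DW2} W.~Donovan and M.~Wemyss, \emph{Twists and braids for general 3-fold flops}, J. Eur. Math. Soc. \textbf{21} (2019), 1641--1701.

\bibitem[D]{D} A.~Dugas, \emph{Periodicity of $d$-cluster-tilted algebras}, J. Algebra \textbf{368} (2012), 40--52.

\bibitem[E]{E} D.~Eisenbud, \emph{Homological algebra on a complete intersection, with an application to group representations}, Trans. Amer. Math. Soc. \textbf{260} (1980), 35--64.

\bibitem[EHSST]{EHSST} K.~Erdmann, M.~Holloway, N.~Snashall, \O.~Solberg and R.~Taillefer, \emph{Support varieties for selfinjective algebras}, K-Theory \textbf{33} (2004), 67--87.

\bibitem[EGA]{EGA} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique III, premi\`ere partie}, Publ. Math. IH\'ES \textbf{11} (1961).

\bibitem[G]{G} T.~H.~Gulliksen, \emph{A change of ring theorem with applications to Poincar\'e series and intersection multiplicity}, Math. Scand. \textbf{34} (1974), 167--183.

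\bibitem[H]{H} R.~Hartshorne, \emph{Deformation theory}, Graduate Texts in Mathematics, vol.~257, Springer, 2010.

\bibitem[HI]{HI} M.~Herschend and O.~Iyama, \emph{Selfinjective quivers with potential and 2-representation-finite algebras}, Compos. Math. \textbf{147} (2011), 1885--1920.

\bibitem[JKM]{JKM} G.~Jasso, B.~Keller and F.~Muro, \emph{The Donovan--Wemyss conjecture via the derived Auslander--Iyama correspondence}, arXiv:2301.11593.

\bibitem[KP]{KP} J.~Karmazyn and S.~Pan, \emph{Centres and semisimple deformations of contraction algebras}, arXiv:2611.09220.

\bibitem[KM]{KM} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Mathematics, vol.~134, Cambridge University Press, 1998.

\bibitem[M]{M} S.~Mori, \emph{Flip theorem and the existence of minimal models for 3-folds}, J. Amer. Math. Soc. \textbf{1} (1988), 117--253.

\bibitem[R]{R} M.~Reid, \emph{Minimal models of canonical 3-folds}, Algebraic varieties and analytic varieties, Adv. Stud. Pure Math., vol.~1, 1983, pp.~131--180.

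\bibitem[Ri]{Ri} J.~Rickard, \emph{Derived categories and stable equivalence}, J. Pure Appl. Algebra \textbf{61} (1989), 303--317.

\bibitem[SS]{SS} N.~Snashall and \O.~Solberg, \emph{Support varieties and Hochschild cohomology rings}, Proc. London Math. Soc. \textbf{88} (2004), 705--732.

\bibitem[T]{T} J.~Tate, \emph{Homology of Noetherian rings and local rings}, Illinois J. Math. \textbf{1} (1957), 14--27.

\bibitem[V1]{V1} M.~Van den Bergh, \emph{Three-dimensional flops and noncommutative rings}, Duke Math. J. \textbf{122} (2004), 423--455.

\bibitem[V2]{V2} M.~Van den Bergh, \emph{Calabi--Yau algebras and superpotentials}, Selecta Math. \textbf{21} (2015), 555--603.

\bibitem[W1]{W1} M.~Wemyss, \emph{Flops and clusters in the homological minimal model programme}, Invent. Math. \textbf{211} (2018), 435--521.

\bibitem[W2]{W2} M.~Wemyss, \emph{The taming of 3-fold flops}, arXiv:2610.31079.

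\end{thebibliography}
\end{document}
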